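\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GS}{GS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Refined invariants and characteristic numbers]
{A short proof of the Shustin--Sinichkin theorem on refined invariants and
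characteristic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shustin and Sinichkin that the refined
count of plane tropical curves with marked vertices is independent of the point
constraints and equals a characteristic number of the toric surface at $y=1$.
The correspondence is reduced to a triangular system of binomial equations in
the smoothing parameters of a nodal curve. The invariance is reduced to two
identities by moving the correction terms of collinear cycles to bivalent
vertices of genus one. In this form the count is invariant for every degree,
genus and number of marked vertices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mikhalkin \cite{Mi} computed the number of curves of given degree and genus
through generic points of a toric surface as a weighted number of plane tropical
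curves. Block and G\"ottsche \cite{BG} deformed his weights by a parameter $y$,
and Itenberg and Mikhalkin \cite{IM}, following the wall-crossing method of
\cite{GM}, showed that the deformed count does not depend on the points.
G\"ottsche and Schroeter \cite{GS} found a similar invariant of rational curves
with $n_1$ marked points on edges and $n_2$ marked points at vertices. Schroeter
and Shustin \cite{ScS} extended it to genus one.

Shustin and Sinichkin \cite{SS} defined such a count $\GS_y$ in any genus $g$.
They proved that it is invariant if $g\le1$, if $n_2\le1$, or if the Newton
polygon is $h$-transversal and the points are in Mikhalkin position
\cite[Theorems 5.6 and 5.8]{SS}. For $g=0$, and for $h$-transversal polygons in
any genus, they proved that $\GS_1$ is the \emph{characteristic number} of curves
through $n_1+n_2$ points with prescribed tangent lines at $n_2$ of them
\cite[Theorems 3.3 and 4.8, Corollary 5.11]{SS}. Their proof of invariance rests
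on a list of eight kinds of degenerations, with a separate argument for Mikhalkin
position. Their correspondence uses five kinds of modification data and a
patchworking theorem. Other proofs are known for parts of the result. M\'evel
\cite{Me} independently proved invariance in the $h$-transversal case by floor
diagrams, and the correspondence for rational curves in the plane follows from
\cite{MR,GKP}. A variant with the multiple constraints on the toric boundary is
studied in \cite{SS26}.

In this paper we prove all the quoted statements of \cite{SS} by a shorter route.
The results are as follows.
\begin{itemize}
\item We obtain the tropical formula for characteristic numbers in all three
cases at once (Theorem \ref{thm:corr} in Section \ref{sec:corr}). This includes
$g=1$ and $n_2=1$ for arbitrary polygons, which are announced in \cite{SS}. The
lifts of a tropical curve are found by the implicit function theorem, without
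modifications or patchworking.
\item We define a count $W_y$ whose weights are products over vertices, and prove
its invariance for all degrees and all $g,n_2$ (Theorem \ref{thm:inv} in Section
\ref{sec:ref}). Shifting the edges independently of each other separates
simultaneous degenerations, so that one local formula and two identities suffice.
\item In the three cases above, $W_y=\GS_y$ by a regrouping of terms (Proposition
\ref{prop:comp}). The theorem of \cite{SS} follows (Corollary \ref{cor:main}).
\end{itemize}
Outside these three cases we make no claim on the enumerative meaning of $W_1$.

We use no earlier correspondence or invariance theorem. The outside tools are
stable reduction and the universal deformation of a stable curve
\cite[Chapters X, XI]{ACG}, the construction of the tropicalization \cite{Ty},
and the uniqueness of the minimal resolution of a normal surface.

Several ideas come from earlier work. Lang \cite{La} lifts regular tropical
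curves by controlling periods of logarithmic differentials, and Tyomkin
\cite{Ty2} treats genus zero by explicit equations. The condition of central
embedding is a case of Speyer's well-spacedness \cite{Sp}; see \cite{CK} for the
multiplicities of well-spaced curves in genus one. Moments of edges are used in
\cite{Mi2,Bl}, and the shifting of edges is a form of the displacement argument
of \cite{FuS}. Lemma \ref{lem:N} is known \cite{FiS,GS}. The identities
\eqref{eq:jac} underlie \cite{IM,GS}, and a lattice sum close to that of Section
\ref{sec:ell} is evaluated in \cite[Lemma 4.1]{ScS}. The functions
$\varphi^{(0)},\varphi^{(1)},\Phi$ are taken from \cite{SS}.

Section \ref{sec:pre} describes the tropical curves through generic points.
Section \ref{sec:corr} contains the correspondence and Section \ref{sec:ref} the
invariance. Appendix \ref{sec:app} compares Theorem \ref{thm:inv} with the
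non-existence statement in the appendix of \cite{SS}.

\section{Preliminaries}\label{sec:pre}

In this section we state the enumerative problem and determine the shape of the
tropical curves that occur in it.

\subsection{Notations}
Fix a multiset $\Delta$ of $k$ nonzero vectors of $\Z^2$ that span $\R^2$ and sum
to zero. Fix $g,n_1,n_2\ge0$ with
\[ n_1+2n_2=k+g-1, \]
and put $n=n_1+n_2$. Each index $i=1,\dots,n$ has an \emph{order}
$\kappa_i\in\{1,2\}$, and exactly $n_2$ indices have order $2$. We write
$m\wedge m'$ for the determinant of two plane vectors, and
\[ [a]^\pm=\frac{y^{a/2}\pm y^{-a/2}}{y^{1/2}\pm y^{-1/2}} . \]
If $m_1+m_2+m_3+m_4=0$, then, summing over cyclic permutations of $1,2,3$,
\begin{equation}\label{eq:jac}
\sum_{\rm cyc}[m_4\wedge m_1]^-\,[m_2\wedge m_3]^\pm=0 .
\end{equation}
Indeed, with $A=m_2\wedge m_3$, $B=m_3\wedge m_1$, $C=m_1\wedge m_2$ we have
$m_4\wedge m_1=C-B$, and the six terms of
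$\sum_{\rm cyc}(y^{(C-B)/2}-y^{(B-C)/2})y^{\pm A/2}$ cancel in pairs.

\subsection{Characteristic numbers}
Suppose that $\Delta$ consists of the primitive outer normals of a lattice
polygon $P$, each repeated according to the lattice length of its side. Choose
points $w_1,\dots,w_n$ of the torus and, for each $i$ of order $2$, an invariant
one-form $\lambda_i$. A \emph{solution} is a map $f:C\to\Tor(P)$ of a smooth
connected curve of genus $g$ with marked points $p_1,\dots,p_n$ such that
\begin{itemize}
\item $f_*C$ belongs to the tautological linear system and, as in
\cite[Section 2.6]{SS}, avoids the intersection points of the toric divisors;
\item $f(p_i)=w_i$ for all $i$, and $f^*\lambda_i$ vanishes at $p_i$ if
$\kappa_i=2$.
\end{itemize}
The characteristic number $CN_g(P,(n_1,n_2))$ is the number of isomorphism
classes of solutions for Zariski general constraints. It can be computed over
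$\C$ or over the algebraically closed field $\K$ of convergent Puiseux series in
$t$.

\subsection{Plane tropical curves}\label{sec:curves}
A \emph{tropical curve} is a finite connected graph $\Gamma$ with ends, a genus
$g(V)\ge0$ at each vertex, and a map $h:\Gamma\to\R^2$. Each oriented edge has a
nonzero \emph{directing vector} $m\in\Z^2$, whose lattice length is its
\emph{weight}. The outgoing vectors at every vertex sum to zero. An end maps to a
ray of direction $m$, and a bounded edge $E$ from $V$ to $V'$ maps to a segment
with $h(V')-h(V)=\ell_Em$, where $\ell_E>0$ is its \emph{length}. The
\emph{degree} is the multiset of vectors of the ends, and the genus is
$b_1(\Gamma)+\sum g(V)$.

The \emph{marks} $q_1,\dots,q_n$ are distinct vertices; a marked point on an edge
is regarded as a bivalent vertex. Unmarked rational vertices have valency at
least $3$. A vertex is \emph{flat} if all its edges are parallel. At a trivalent
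vertex, $\mu(V)=|m\wedge m'|$ for any two of its vectors.

By balancing, the sum of the absolute values of the first coordinates of the
vectors crossing a general vertical line does not depend on the line. The same
holds in every rational direction. Hence the degree bounds all directing vectors,
and only finitely many combinatorial types will occur. It also follows that a
curve whose ends are all parallel lies on a line.

The components of $\Gamma\setminus\{q_1,\dots,q_n\}$ are called \emph{pieces},
and the germs of edges leaving the marks are called \emph{legs}. The curve is
\emph{regular} if every piece is a tree with rational vertices and exactly one
end. We then orient each piece towards its end. Put $c(q)=\val(q)+g(q)-1$. For a
curve of genus $g$ with $k$ ends, the Euler characteristic gives
\begin{equation}\label{eq:euler}
\sum_i c(q_i)=k+g-1+\sum_{K}\bigl(1-g(K)-k(K)\bigr),
\end{equation}
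where $g(K)$ and $k(K)$ are the genus and the number of ends of the piece $K$.

We shall use two elementary facts.
\begin{itemize}
\item[(M)] The \emph{moment} $m\wedge x$ of an oriented edge $E$ does not depend
on $x\in h(E)$. The outgoing moments at a vertex sum to zero. Thus, in a regular
curve, the moments of the legs determine linearly all moments and the positions
of all non-flat vertices.
\item[(C)] Let $K$ be a nonempty union of closed bounded edges which is balanced
outside a set $S$ of vertices. Then each extreme point of the convex hull of
$h(K)$ is the image of a vertex of $S$, and the edges of $K$ leave that vertex
into an open half-plane.
\end{itemize}

\subsection{Curves through generic points}
A configuration $\bu=(u_1,\dots,u_n)\in\R^{2n}$ is \emph{generic} if its
coordinates satisfy no nontrivial linear relation with integer coefficients
bounded by a sufficiently large constant, depending only on $\Delta$ and $g$.
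This excludes finitely many hyperplanes. A curve of degree $\Delta$ and genus $g$
\emph{matches} $\bu$ if $h(q_i)=u_i$ and $c(q_i)\ge\kappa_i$ for all $i$. The
inequality says only that a mark of order $2$ is not a rational bivalent vertex.

\begin{lemma}\label{lem:reg}
A curve through a generic $\bu$ has no bounded piece. If it matches $\bu$, then
it is regular and $c(q_i)=\kappa_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $B$ be a bounded piece, and let $M_i$ be the sum of the vectors of its legs
at $q_i$. By (M) we have $\sum M_i\wedge u_i=0$, and by (C) some $M_i$ is
nonzero. This contradicts genericity. Hence all terms of the last sum in
\eqref{eq:euler} are nonpositive, and the second claim follows from
$\sum\kappa_i=k+g-1$.
\end{proof}

So a mark of order $1$ is rational and bivalent. A mark of order $2$ is either
rational and trivalent, or bivalent of genus one; in the latter case we call it
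\emph{elliptic}.

A \emph{collinear cycle} is a pair of edges joining a mark, necessarily flat and
trivalent, to one unmarked vertex, its \emph{head}. We denote the weights of the
two edges by $a,b$, and call $d=a+b$ the weight of the cycle. If the head is
four-valent, we put $\nu=|v\wedge m|$, where $v$ is a primitive vector along the
cycle and $m$ directs one of the other two edges of the head. If the head is flat
and trivalent, we call the cycle \emph{flat}. A flat cycle is \emph{central} if
the two edges adjacent to it are bounded and have equal lengths. A \emph{handle}
is a collinear cycle or an elliptic mark; the weight $d$ of an elliptic mark is
that of its edges.

The cases considered in \cite{SS} are the following.
\begin{itemize}
\item[(H1)] $g\le1$ or $n_2\le1$.
\item[(H2)] The degree is \emph{$h$-transversal}: its vectors are $(\pm1,0)$ or
$(j,\pm1)$, $j\in\Z$. The points are in \emph{Mikhalkin position}: in some order
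they are $(L_i,\eps L_i)$, where $0<|\eps|\ll1$ and $0<L_1\ll\dots\ll L_n$.
\end{itemize}
Points in Mikhalkin position are generic, since the last nonzero term of a
relation dominates the others.

\begin{lemma}\label{lem:shape}
Let $\Gamma$ match a generic $\bu$, and assume {\rm(H1)} or {\rm(H2)}.
\begin{enumerate}
\item An unmarked vertex is trivalent and non-flat unless it is a head. A head is
flat and trivalent, or non-flat and four-valent.
\item Under {\rm(H1)} there is at most one handle. Under {\rm(H2)} all directing
vectors have second coordinate $0$ or $\pm1$, so the handles of weight $d\ge2$
lie on distinct horizontal lines.
\item A flat mark is not mapped to the midpoint between two non-flat vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (H1). Each handle uses one unit of genus and one mark of order $2$, which
gives (2). Let $m_1,\dots,m_r$ be the incoming vectors at an unmarked vertex $V$,
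and let $\sum c_jm_j=0$ be a primitive integer relation of minimal support. The
moments satisfy the same relation. Let $T_j$ be the branch of the piece that
enters $V$ along $m_j$, and let $M_{ji}$ be the sum of the vectors of its legs at
$q_i$. By (M) and genericity,
\[ \sum_jc_jM_{ji}=0\qquad\text{for all } i. \]
Let $Q$ be the convex hull of the images of the closed branches with $c_j\neq0$.
By (C), an extreme point of $Q$ other than $h(V)$ is some $u_i$, and the legs of
these branches at $q_i$ lie in an open half-plane. There are at most two such
legs, as $\val(q_i)\le3$. The relation forces exactly two, of the same direction
and in different branches. So $q_i$ has order $2$ and lies on a cycle containing
no other mark.

By (H1) there is only one such $i$. Hence $Q$ is the segment $[u_i,h(V)]$, and by
genericity it contains no other point of $\bu$. The branches therefore have only
two legs in total, and they form a collinear cycle. Since there is at most one
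handle, $m_1,\dots,m_r$ satisfy at most one relation up to scaling, and none
unless $V$ is a head. This proves (1).

Assume (H2); we argue as for floor decompositions \cite{BM}. Put
$\psi(x)=x_2-\eps x_1$. It vanishes at every $u_i$ and on no directing vector. By
induction along the orientation, $\psi$ has one and the same sign on all points
and all directing vectors of a piece. Suppose this sign is positive, the other
case being symmetric. As $\eps$ is small, the second coordinates of the vectors
are nonnegative. They add up at each vertex and are at most $1$ on the end, which
gives (2). At most one incoming edge of a vertex is therefore non-horizontal. The
horizontal ones are fed only by horizontal legs of the unique mark at that
height, all of one direction. There are at most two such legs, and (1) follows.

Finally, sliding a flat mark along its line changes no moment. By (M), the
midpoint condition in (3) is thus a nontrivial linear relation on $\bu$.
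\end{proof}

By (1) and (2), a bounded edge adjacent to a flat cycle, or to an elliptic mark of
weight $d\ge2$, leads to a non-flat trivalent unmarked vertex. That vertex is
adjacent to no other handle of weight at least $2$.

\subsection{Tropicalization}\label{sec:trop}
We recall the construction of \cite[Section 2]{Ty}. We compose all maps with the
inversion of the torus, so that their orders of vanishing at the boundary are
outer normals of $P$. Let $f$ be a map over $\K$. Mark on $C$ the points $p_i$
and the preimages of the boundary. After extracting a root of $t$, this pointed
curve extends to a stable family over a disc, with central fibre $C_0$.

For each component $C_V$ of $C_0$ there is $h(V)\in\Q^2$ such that $t^{-h(V)}f$
has a limit on $C_V$, with zeros and poles only at the nodes and the boundary
points. Near a node $zz'=\rho_E(t)$, with $z$ a coordinate on $C_V$, the map
$t^{-h(V)}f$ is $z^m$ times a unit for some $m\in\Z^2$. Give the corresponding
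edge of the dual graph the vector $m$ and the length $\ord_t\rho_E$. Contract the
edges with $m=0$, and assign to each resulting vertex the arithmetic genus of its
subcurve. This is a tropical curve of genus $g$, the \emph{tropicalization} of
$f$. Its mark $q_i$ is the vertex carrying $p_i$, and $h(q_i)=\ord_tf(p_i)$.

\section{Tropical formula for characteristic numbers}\label{sec:corr}

In this section $\Delta$ comes from a polygon $P$, the configuration
$\bu\in\Q^{2n}$ is generic, and (H1) or (H2) holds. Let $\mathcal T(\bu)$ be the
set of curves matching $\bu$ whose vertices are all rational and whose flat cycles
are all central. By Lemmas \ref{lem:reg} and \ref{lem:shape}, these are the
simple realizable curves counted in \cite{SS}.

\begin{theorem}\label{thm:corr}
We have
\[ CN_g(P,(n_1,n_2))=\sum_{\Gamma\in\mathcal T(\bu)}\frac1{|\Aut\Gamma|}
\prod_V\mu(V)\prod_{\text{\rm flat cycles}}\frac{ab}{a+b}
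\prod_{\text{\rm four-valent heads}}ab\,\nu(\nu-1), \]
where $V$ runs over the unmarked non-flat trivalent vertices.
\end{theorem}

We take $w_i=\xi_it^{u_i}$ with general complex $\xi_i$ and $\lambda_i$, such that
$\lambda_i(m)\ne0$ for all $m\in\Z^2\setminus\{0\}$. These constraints are general
over $\K$, because they are general at $t=1$. We first find the possible central
fibres (Lemmas \ref{lem:match} and \ref{lem:rat}). We then write down the
equations for their smoothings (Lemmas \ref{lem:glue} and \ref{lem:cycle}) and
solve them.

\begin{lemma}\label{lem:match}
The tropicalization of a solution matches $\bu$. A solution has no nontrivial
automorphism.
\end{lemma}

\begin{proof}
A rational bivalent mark is a single sphere by stability. The limit of $f$ on it
is a constant times $z^m$, and the limit $\lambda_i(m)\,dz/z$ of $f^*\lambda_i$
has no zero. So $c(q_i)\ge\kappa_i$ for all $i$. There is no bounded piece, so
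\eqref{eq:euler} shows that there are at least $k$ ends. Hence $f$ is transverse
to the boundary and the degree is $\Delta$.

Suppose that the automorphism group has order $r\ge2$. Then $f$ descends to the
quotient, of genus $g'$ with $k'$ boundary points. The quotient map is unramified
over the boundary and ramified at every $p_i$, so the Riemann--Hurwitz formula
gives $k+g-1>r(k'+g'-1)$. Applying \eqref{eq:euler} to the tropicalization of the
quotient gives $k'+g'-1\ge n$. Thus $n_1+2n_2>2n$, which is absurd.
\end{proof}

When discussing a handle, we choose lattice coordinates in which it is
horizontal, and write $f=(f^1,f^2)$ accordingly.

\begin{lemma}\label{lem:rat}
The tropicalization of a solution has no elliptic mark. Each of its vertices is a
single sphere of $C_0$.
\end{lemma}

\begin{proof}
A contracted edge inside a rational vertex would, by stability, split the vectors
of the vertex into two nonempty balanced groups. No vertex in Lemmas
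\ref{lem:reg} and \ref{lem:shape} allows this. So rational vertices are spheres.

On the sphere of a four-valent head the limit of $f^2$ has degree $\nu$. It takes
the same value at both nodes of the cycle, since it is constant on the sphere of
the mark. Hence $\nu\ge2$, and there is no four-valent head under (H2).

Let $q_i$ be an elliptic mark, and $G\subset C_0$ its subcurve. Let
$r\in\{1,2\}$ be the number of its bounded edges. By Lemma \ref{lem:shape} and the
last paragraph, they lead to non-flat trivalent vertices $V_j$. Divide $f^2$ by a
power of $t$ so that it becomes a holomorphic unit $F$ near $G$ in the total
space. Then $F$ is constant on $G$. On $C_{V_j}$ it is a nonzero power of a
coordinate, with its zero and pole at the other two special points, so it is
unramified at the node on $G$.

The map $(F,t)$ is therefore proper from a neighbourhood of $G$ onto a bidisc, and
has degree $r$. Its Stein factorization is the normal surface germ $Z$ obtained by
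contracting $G$. If $r=1$, the nearby fibres of this neighbourhood are discs,
whereas they have genus one. So $r=2$, and $Z$ has an involution which preserves
$t$ and exchanges the branches $C_{V_1}$ and $C_{V_2}$.

Resolve the singularities of the total space at the nodes by the usual chains of
$(-2)$-curves. Each smooth rational component of $G$ has at least two nodes, so
this is the minimal resolution of $Z$, and the involution lifts to it. By
balancing, the two edges of $q_i$ start on the same component $G_0$ of $G$. The
involution reverses the chain of components from $C_{V_1}$ to $C_{V_2}$. It fixes
$G_0$, the only inner member of the chain that is not a sphere with exactly two
nodes. So the two edges have equal lengths, contrary to Lemma
\ref{lem:shape}(3).
\end{proof}

Now fix a curve $\Gamma$ matching $\bu$ with rational vertices. Stable curves with
dual graph $\Gamma$ are parameterized by a product $S$ of copies of $M_{0,4}$, one
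for each mark of order $2$ and each four-valent head. Near a point of $S$ the
universal deformation has coordinates $(s,\rho)$, where $s\in S$ and the node $E$
is smoothed by $zz'=\rho_E$. Choose a section $p_V$ through a smooth non-boundary
point of each sphere, with $p_{q_i}=p_i$.

\begin{lemma}\label{lem:glue}
There is a unique $\C^2$-valued relative differential $\omega$, with at most
logarithmic poles at the boundary points and nodes, whose period around each edge
with vector $m$ is $2\pi\sqrt{-1}\,m$. It is holomorphic in $(s,\rho)$. On a
smooth fibre, the maps $f$ with $d\log f=\omega$ correspond bijectively, by
$f_V=f(p_V)$, to the solutions of equations
\begin{equation}\label{eq:glue}
f_{V'}=f_V\,\rho_E^{\,m}\,\theta_E(s,\rho),
\end{equation}
one for each bounded edge $E$ from $V$ to $V'$. Here $\theta_E$ is holomorphic
with values in $(\C^*)^2$, also at $\rho=0$.
\end{lemma}

\begin{proof}
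Scalar differentials with such poles form a vector bundle of rank $g+k-1$. Their
periods around the edges map it to the space of balanced complex flows on
$\Gamma$. This map is bijective at $\rho=0$, because a logarithmic differential on
a sphere is determined by arbitrary residues of sum zero. So it is bijective
nearby, which gives $\omega$.

The function $f_V\exp\int_{p_V}\omega$ is single-valued on the sphere with holes
corresponding to $V$. Expanding in $z$ and $z'$ at a node, we get
$\omega=m\,dz/z+dH$, with $H$ holomorphic on the total space. Integration from
$z=\mathrm{const}$ to $z'=\mathrm{const}$ shows that
$\exp\int_{p_V}^{p_{V'}}\omega$ is $\rho_E^m$ times a unit. Thus \eqref{eq:glue}
says that the functions agree on the neck.
\end{proof}

For a collinear cycle, the quotient of the second coordinates of its two equations
\eqref{eq:glue} is the equation $\exp\Pi=1$. Here $\Pi$ is the period along the
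cycle of the second component $\omega^2$ of $\omega$. It is holomorphic in
$(s,\rho)$, since $\omega^2$ has zero period around both edges.

\begin{lemma}\label{lem:cycle}
\begin{enumerate}
\item For a four-valent head, the equation $\exp\Pi=1$ at $\rho=0$ involves only
the factor $M_{0,4}$ of the head, and has $\nu-1$ simple roots there.
\item For a flat cycle with adjacent edges $E_1,E_2$, it is equivalent near
$\rho=0$ to $\rho_{E_2}=\theta\rho_{E_1}$, where $\theta(s,\rho)$ is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\omega^2=0$ on the sphere of the mark. On the sphere of the head,
$\omega^2=\nu\,dz/z$ in a coordinate in which the nodes of the cycle are $1$ and
$\sigma$. The cross-ratio $\sigma\in\C\setminus\{0,1\}$ is a coordinate on
$M_{0,4}$, and the equation is $\sigma^\nu=1$.

(2) The edges $E_j$ have weight $d\ge2$, so they are bounded and lead to non-flat
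trivalent vertices $V_j$. If $\rho_{E_1}=\rho_{E_2}=0$, the cycle lies on a
separate subcurve. On it $\omega^2$ has zero period around every edge, so it
vanishes by the argument of Lemma \ref{lem:glue}. Hence
\[ \Pi=\alpha_1\rho_{E_1}+\alpha_2\rho_{E_2} \]
with holomorphic $\alpha_j$. Now smooth only the node $E_j$. Then $C_{V_j}$ merges
with one sphere of the cycle, and as in (1) we get
$\Pi=\pm\frac{\mu(V_j)}{d}\log\sigma$. The cross-ratio $\sigma$ tends to $1$, and
$\sigma-1$ vanishes to first order in $\rho_{E_j}$, both being smoothing parameters
of the same node in $\overline M_{0,4}$. So $\alpha_j$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
By Lemmas \ref{lem:match} and \ref{lem:rat}, every solution tropicalizes to some
$\Gamma$ as above. By Section \ref{sec:trop} it satisfies $d\log f=\omega$. A
solution together with an isomorphism of its tropicalization with $\Gamma$ is
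therefore the same as a solution in convergent Puiseux series of \eqref{eq:glue}
and
\[ f_{q_i}=w_i,\qquad \lambda_i(\omega)(p_i)=0\ \text{ if }\kappa_i=2, \]
with $s(0)\in S$, $\ord\rho_E=\ell_E$ and $\ord f_V=h(V)$. Since solutions have no
automorphisms, each is counted $|\Aut\Gamma|$ times.

For every collinear cycle, replace the second coordinate of one of its equations
\eqref{eq:glue} by the equation of Lemma \ref{lem:cycle}. A flat cycle then forces
$\ell_{E_1}=\ell_{E_2}$, so we may assume $\Gamma\in\mathcal T(\bu)$. Divide
$\rho_E$ by $t^{\ell_E}$ and $f_V$ by $t^{h(V)}$, keeping the same letters. The
powers of $t$ in the monomials cancel, and we may set $t=0$. We solve the
resulting square system step by step.

On the sphere of a mark of order $2$, the form $\lambda_i(\omega)$ has three simple
poles, hence exactly one zero, which is simple. This fixes the corresponding
coordinate of $s$. Each four-valent head gives $\nu-1$ values of its coordinate.
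Now all the units $\theta$ are constants, and the other equations are binomial. We
go through the unmarked vertices along the orientation.
\begin{itemize}
\item At a non-flat trivalent vertex $V$ with incoming edges $E,E'$ and vectors
$m,m'$, the equations prescribe $\rho_E^{m}\rho_{E'}^{-m'}\in(\C^*)^2$. There are
$\mu(V)$ solutions, and each determines $f_V$.
\item At a four-valent head $V$, the cycle prescribes $f^2_V$. This leaves $\nu$
values for the parameter of the third incoming edge, each determining $f_V$. The
first coordinates then give $ab$ values for the two parameters of the cycle.
\item A flat head $V$ is treated together with the endpoint $V_2$ of its outgoing
edge $E_2$. The cycle prescribes $f_V^2$, and hence $f^2_{V_2}$. This leaves
$\mu(V_2)/d$ values for the parameter of the other incoming edge of $V_2$, each
determining $f_{V_2}$. We postpone the remaining unknowns until the end, when
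$\rho_{E_1}$ is known. It determines $\rho_{E_2}$ and then $f_V^1$, and there are
$ab$ values for the parameters of the cycle.
\end{itemize}
All roots at all steps are simple, so the Jacobian matrix is block triangular and
invertible. By the implicit function theorem, each solution at $t=0$ extends
uniquely to a solution in convergent Puiseux series. Their number is the product
in the statement.
\end{proof}

\section{Refined tropical invariants}\label{sec:ref}

In this section we define the two refined counts, compare them, and prove their
invariance. The vectors of $\Delta$ need not be primitive.

\subsection{The refined counts}
Following \cite[Section 5.1]{SS}, put
\begin{gather*}
\varphi^{(0)}(a,b)=\frac{[a]^-[b]^-}{[a+b]^-},\qquad
\varphi^{(1)}(a,b,\nu)=[a\nu]^-[b\nu]^--\varphi^{(0)}(a,b)\,[(a+b)\nu]^-,\\
\Phi(d)=\frac{[0]^+}{2}\sum_{a=1}^{d-1}\varphi^{(0)}(a,d-a).
\end{gather*}
For a generic $\bu$ satisfying (H1) or (H2), define $\mathcal T(\bu)$ as in Section
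\ref{sec:corr}. The count of \cite[Definition 5.2]{SS} is
\[ \GS_y(\bu)=\sum_{\Gamma\in\mathcal T(\bu)}\frac1{|\Aut\Gamma|}
\prod_{\kappa_i=2}[\mu(q_i)]^+\prod_V[\mu(V)]^-
\prod_{\text{flat cycles}}\varphi^{(0)}
\prod_{\text{four-valent heads}}\varphi^{(1)}, \]
where $V$ runs over the unmarked non-flat trivalent vertices.

To define the second count, we need a weight for vertices of any valency. Let
$m_1,\dots,m_r$, $r\ge3$, be nonzero integer vectors of sum zero, and let
$\eta_1,\dots,\eta_r$ be real numbers of sum zero. Let $\mathcal R(\eta)$ be the
set of unmarked rational curves without flat vertices whose labelled ends have
these vectors and moments. By (M) it contains at most one curve of each type. For
generic $\eta$ these curves are trivalent, since the other types have fewer than
$r-1$ parameters. Put
\[ N(m_1,\dots,m_r)=\sum_{\Gamma\in\mathcal R(\eta)}\prod_V[\mu(V)]^- . \]
By Lemma \ref{lem:N} below, this does not depend on the generic $\eta$. For a
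vertex $V$ we write $N(V)$ for the value of $N$ on its outgoing vectors. If $V$ is
trivalent, then $N(V)=[\mu(V)]^-$.

\begin{definition}
A curve is \emph{admissible} if it is regular, has no flat unmarked vertex, and
satisfies $c(q_i)=\kappa_i$ for all $i$. Its weight is
\[ W_y(\Gamma)=\frac1{|\Aut\Gamma|}\prod_{V\text{ unmarked}}N(V)
\prod_{q_i\text{ trivalent}}[\mu(q_i)]^+
\prod_{q_i\text{ elliptic}}\bigl(-\Phi(d_i)\bigr), \]
where $d_i$ is the weight of $q_i$. Let $W_y(\bu)$ be the sum of the weights of the
admissible curves matching $\bu$. The sum is finite by (M).
\end{definition}

\begin{theorem}\label{thm:inv}
For all $\Delta,g,n_1,n_2$, the sum $W_y(\bu)$ is the same for all generic $\bu$.
\end{theorem}

\begin{proposition}\label{prop:comp}
Under {\rm(H1)} or {\rm(H2)} we have $W_y(\bu)=\GS_y(\bu)$ for generic $\bu$.
\end{proposition}

\begin{corollary}[cf.\ {\cite[Theorems 5.6 and 5.8, Corollary 5.11]{SS}}]
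\label{cor:main}
\leavevmode
\begin{enumerate}
\item Under {\rm(H1)}, $\GS_y(\bu)$ is the same for all generic $\bu$.
\item Under {\rm(H2)}, it is independent of $\eps$ and of the points, including
their order on the line. It does not change when the Newton polygon is reflected
in a vertical line.
\item In both cases, $\GS_1(\bu)=CN_g(P,(n_1,n_2))$ if $\Delta$ comes from a
polygon $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claims (1) and (2) follow from the last two statements, since $W_y(\Gamma)$ is
invariant under $GL_2(\Z)$. For (3) we may therefore take $\bu$ rational. At $y=1$
we have $[\mu]^+=1$, $[\mu]^-=\mu$, $\varphi^{(0)}=ab/(a+b)$ and
$\varphi^{(1)}=ab\,\nu(\nu-1)$, so Theorem \ref{thm:corr} applies.
\end{proof}

It remains to prove Proposition \ref{prop:comp} and Theorem \ref{thm:inv}.

\subsection{Unmarked vertices}

\begin{lemma}\label{lem:N}
The sum $N(m_1,\dots,m_r)$ is independent of the generic $\eta$. For every $\eta$,
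generic or not, it equals $\sum_{\Gamma\in\mathcal R(\eta)}\prod_VN(V)$.
\end{lemma}

\begin{proof}
Let $r=4$. In the notation of \eqref{eq:jac}, the number
$\delta=A\eta_1+B\eta_2+C\eta_3$ is invariant under translations, since
$Am_1+Bm_2+Cm_3=0$. Consider the type in which the ends $2,3$ meet, and place their
vertex at the origin. The other vertex is $\ell(m_1+m_4)$, so
$\delta=-\ell(m_4\wedge m_1)(m_2\wedge m_3)$. The type occurs exactly when this
gives $\ell>0$. The counts for $\delta<0$ and $\delta>0$ thus differ by the sum
\eqref{eq:jac} with the lower sign, which is zero.

For any $r$ and any trivalent type without flat vertices, the $r-3$ lengths and the
position of one vertex are linear coordinates on the space of all $\eta$. Along a
general path, at most one length of each type vanishes at a time. The first claim
is thereby reduced to $r=4$.

For the second claim, perturb $\eta$ generically. Each new curve is close to a
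unique $\Gamma\in\mathcal R(\eta)$. By (M), the perturbation determines the moments
of all edges of $\Gamma$, and they are generic at each vertex. So the vertices are
resolved independently, and $V$ contributes $N(V)$.
\end{proof}

At a four-valent head, the type in which the two edges of the cycle meet has a flat
vertex. The other two types have equal weights and occur for opposite signs of
$\delta$. Hence
\begin{equation}\label{eq:head}
N(V)=[a\nu]^-[b\nu]^- .
\end{equation}

\subsection{Collinear cycles}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
In a curve of either sum, replace each collinear cycle by one edge of weight
$a+b$, make its mark elliptic, and erase its head if it is flat. This gives a curve
$\Gamma'$ matching $\bu$ without collinear cycles. We compare the terms with a
given $\Gamma'$. By the remark after Lemma \ref{lem:shape}, they arise from
independent choices at the elliptic marks of $\Gamma'$.

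Let such a mark have weight $d$ and $r\in\{1,2\}$ neighbouring vertices $V_j$, with
$\mu(V_j)=d\nu_j$. For each unordered splitting $d=a+b$ there is one cycle with
head $V_j$. There are also $r-1$ central cycles: when $r=2$, the head must be the
mirror image of the mark in the midpoint between $V_1$ and $V_2$, and this point
differs from the mark by Lemma \ref{lem:shape}(3). A cycle with $a=b$ doubles the
number of automorphisms, so we may sum over ordered splittings with a factor
$\frac12$.

Take out the weights of all other vertices of $\Gamma'$, including the $V_j$. The
choices at our mark contribute to $\GS_y$ the factor
\[ \frac{[0]^+}2\sum_{a+b=d}\Bigl(\sum_{j=1}^r
\frac{\varphi^{(1)}(a,b,\nu_j)}{[d\nu_j]^-}+(r-1)\varphi^{(0)}(a,b)\Bigr). \]
In $W_y$ the central cycles are absent, and the mark may stay elliptic. By
\eqref{eq:head} the factor is
\[ \frac{[0]^+}2\sum_{a+b=d}\ \sum_{j=1}^r
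\frac{[a\nu_j]^-[b\nu_j]^-}{[d\nu_j]^-}-\Phi(d). \]
The two factors agree by the definitions of $\varphi^{(1)}$ and $\Phi$.
\end{proof}

\subsection{Reduction to one bounded piece}
Configurations of distinct points form a connected set. It suffices to fix such a
configuration $\bu^0$ and show that $W_y(\bu)$ is constant on the generic $\bu$
near it.

By (M), the vertices and lengths of a curve of a given admissible type depend
linearly on $\bu$. So each admissible curve through a nearby $\bu$ is close to one
of finitely many \emph{limits} $\Gamma_0$. A limit is obtained by contracting the
edges whose lengths vanish at $\bu^0$, the genus of a contracted subgraph being
assigned to its image.

Fix $\Gamma_0$. A \emph{resolution} of its vertex $V$ is a curve $\Gamma_V$ of genus
$g(V)$, carrying the mark of $V$ if there is one, whose ends are labelled by the
edges at $V$ and have the same vectors. Choose a real number $\tau_E$ for each
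bounded edge $E$ of $\Gamma_0$. A \emph{broken curve} with parameters $(\bu,\tau)$
is a collection of resolutions, one for each vertex, such that the marks map to
$\bu$ and the moments of the two ends labelled by $E$ sum to $\tau_E$. Joining
these pairs of ends gives a graph, so we can speak of pieces, of admissibility, and
of limits of broken curves. In such limits only edges inside the $\Gamma_V$ are
contracted.

Let $G(\bu,\tau)$ be the sum of $\prod_VW_y(\Gamma_V)$ over the admissible broken
curves, where automorphisms of $\Gamma_V$ fix the ends. For $\tau=0$ and $\bu$ near
$\bu^0$, these are the usual admissible curves near $\Gamma_0$, with their limit
identified with $\Gamma_0$. Thus $\Gamma_0$ contributes
$G(\bu,0)/|\Aut\Gamma_0|$ to $W_y(\bu)$.

By (M), a bounded piece $B$ of a broken curve imposes the relation $\delta_B=0$,
where
\[ \delta_B(\bu,\tau)=\sum_iM_i\wedge u_i-\sum_{E\subset B}\tau_E \]
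and $M_i$ is the sum of the vectors of the legs of $B$ at $q_i$.

\begin{lemma}\label{lem:local}
Let $\Gamma_1$ be a limit of admissible broken curves. Consider the total weight of
the admissible broken curves close to $\Gamma_1$, as a function of the nearby
parameters. If $\Gamma_1$ has no bounded piece, this function is constant. If it
has exactly one bounded piece $B$, the function is constant on
$\{\delta_B\ne0\}$.
\end{lemma}

We prove the lemma in Sections \ref{sec:marked} and \ref{sec:ell}.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
A resolution has at most one mark, so by (C) it contains no bounded piece. Every
bounded piece of a broken curve therefore contains an edge of $\Gamma_0$. The forms
$\delta_B$ of its bounded pieces involve disjoint nonempty sets of variables
$\tau_E$, and hence are linearly independent. So limits with two or more bounded
pieces occur only over a finite union of subspaces of codimension two.

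The complement of this union is connected. By Lemma \ref{lem:local}, near each of
its points $G$ is constant off finitely many hyperplanes. So all these constants
have one value. Now let $\bu$ be generic and near $\bu^0$. The limits over
$(\bu,0)$ are usual curves through $\bu$, and have no bounded piece by Lemma
\ref{lem:reg}. Hence $G$ is constant in a whole neighbourhood of $(\bu,0)$, and
$G(\bu,0)$ is the common value.
\end{proof}

\subsection{Marked vertices}\label{sec:marked}
We turn to Lemma \ref{lem:local}. The curves close to $\Gamma_1$ are obtained by
resolving its vertices. The pieces of $\Gamma_1$ come from subtrees of pieces of a
regular curve, so they are trees with rational vertices and at most one end. By
\eqref{eq:euler}, the number of bounded pieces is $\sum e_i$, where
$e_i=c(q_i)-\kappa_i$.

Consider a resolution of $q_i$ that occurs in an admissible curve. Its pieces $K$
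are trees, and they are unbounded by (C). Applying \eqref{eq:euler} to it gives
\[ e_i=\sum_K\bigl(k(K)-1\bigr)\ge0 . \]
A piece with one end is a single ray. Otherwise it has a vertex all of whose
incoming edges start at the mark, and such a vertex is flat. So a mark with $e_i=0$
has only the trivial resolution.

If $\Gamma_1$ has no bounded piece, only unmarked vertices are resolved. The
parameters determine all moments at these vertices, and by Lemma \ref{lem:N} the
resolutions of $V$ have total weight $N(V)$. This proves the first claim.

Suppose that $B$ is the only bounded piece. Then one mark $q$ has $e=1$, and the
others have $e=0$. Let $m_1,m_2,\dots$ be the vectors of $q$. In a resolution of
$q$, one piece has two ends $j,l$, and all other pieces are rays. Place the origin
at the mark. The rays then have moment zero, and $\eta_l=-\eta_j$. Let $S_{jl}$ be
the total weight of the types of such resolutions, multiplied by
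$\sign(m_j\wedge m_l)$. Thus $S_{lj}=-S_{jl}$. We shall check the following.
\begin{itemize}
\item[(a)] A resolution of a given type is unique up to dilation, and
$\sign\eta_j=\sign(m_j\wedge m_l)\neq0$.
\item[(b)] For each $j$ we have $\sum_{l\ne j}S_{jl}=0$.
\end{itemize}

These imply the lemma. Indeed, the resolved curve is regular exactly when one of
the two ends, say $j$, leads into $B$ and the other does not. The moments on $B$
are then subject to the single condition $\eta_j=-\delta_B$. By (a), the type
occurs once if $\delta_B\,(m_j\wedge m_l)<0$, and does not occur otherwise. All
other moments are now determined, and each unmarked vertex again contributes
$N(V)$. Up to a common factor, the counts for $\delta_B<0$ and $\delta_B>0$ differ
by
\[ \sum_{j\in B,\ l\notin B}S_{jl}=\sum_{j\in B}\ \sum_{l\ne j}S_{jl}=0, \]
by antisymmetry and (b).

If $q$ is flat, in particular if it is bivalent, any resolution lies on a line, and
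the piece with two ends has a flat vertex. So $q$ is not flat. It is rational and
trivalent of order $1$, rational and four-valent of order $2$, or trivalent of
genus one and order $2$.

If the piece with two ends has one leg, it has a single vertex, at
$\ell(m_j+m_l)$ with $\ell>0$. Then $\eta_j=\ell\,m_j\wedge m_l$, which is (a). This
covers both rational cases. In the trivalent case $S_{jl}=[m_j\wedge m_l]^-$, and
(b) follows from balancing. In the four-valent case
$S_{41}=[m_4\wedge m_1]^-[m_2\wedge m_3]^+$, and similarly for the other indices, so
(b) is \eqref{eq:jac} with the upper sign.

\subsection{Trivalent mark of genus one}\label{sec:ell}
Let $T$ be the lattice triangle with vertices $P_1,P_2,P_3$, where
\[ m_1=P_3-P_2,\qquad m_2=P_1-P_3,\qquad m_3=P_2-P_1 . \]
Let $\mu$ be its lattice area. For $z\in T$, let $A_i$ be the lattice area of the
triangle spanned by $z$ and the side opposite to $P_i$, so that $A_1+A_2+A_3=\mu$.
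Let $d$ be the weight of $m_1$. We list the resolutions in which the end $1$ is a
ray.

If the other piece has one leg, the mark is elliptic. The weight is
$-\Phi(d)[\mu]^-$, and (a) was checked above. Otherwise the piece has two legs. They
cannot meet at a trivalent vertex, which would be flat. So they lead to the vertices
$V_3$ and $V_2$ carrying the ends $3$ and $2$, and their vectors are $P_2-z$ and
$z-P_3$ for some $z\in\Z^2$. There are two possibilities.
\begin{itemize}
\item If $V_2\neq V_3$, the edge from $V_3$ to $V_2$ has vector $P_1-z$. The cycle
closes up with positive lengths exactly when $z$ is interior to $T$, and then
uniquely up to dilation.
\item If $V_2=V_3$, we have a collinear cycle, and $z$ is interior to the side
$P_2P_3$. Points symmetric about the midpoint of this side give the same curve, and
the midpoint gives a curve with two automorphisms.
\end{itemize}
In both cases the product of the vertex weights is $[A_1]^+[A_2]^-[A_3]^-$; in the
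second we use \eqref{eq:head}. The moment $\eta_3$ is a positive multiple of
$m_3\wedge(P_2-z)$. This affine function of $z$ vanishes on $P_1P_2$ and equals
$m_3\wedge m_2$ at $P_3$, which proves (a).

Write $\sum'$ for the sum over the lattice points of $T$ other than its vertices,
the boundary points being counted with coefficient $\frac12$. Since $[0]^-=0$, the
total weight of our resolutions is
\[ U_1={\sum}'\,[A_1]^+[A_2]^-[A_3]^--\Phi(d)[\mu]^- . \]
Define $U_2,U_3$ likewise. By balancing, (b) amounts to $U_1=U_2=U_3$.

Put $\ch a=y^{a/2}+y^{-a/2}$ and $D=\ch1(y^{1/2}-y^{-1/2})^2$. Expanding the product,
we get
\[ D\,[A_1]^+[A_2]^-[A_3]^-=\ch\mu-\sum_{i=1}^3\ch{\mu-2A_i}+2\ch{\mu-2A_1}. \]
Only the last term depends on the choice of the side. The half-turn about the
midpoint of $P_1P_2$ preserves the lattice, changes the sign of the affine function
$\mu-2A_1$, and completes $T$ to a parallelogram. The lattice points of the
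parallelogram lie in the rows $A_1=0,d,2d,\dots,\mu$. With the coefficients coming
from the two triangles, each inner row counts $d$ times, and the two outer rows
together count $d-1$ times. Summing geometric progressions, we obtain
\[ 2{\sum}'\ch{\mu-2A_1}=d\sum_{s=0}^{\mu/d-1}\ch{\mu-2sd}-\ch\mu
=\frac{d\ch d}{[d]^-}\,[\mu]^--\ch\mu . \]
In the same way,
\[ D\,\Phi(d)=\frac1{[d]^-}\sum_{a=0}^{d-1}\bigl(\ch d-\ch{d-2a}\bigr)
=\frac{d\ch d}{[d]^-}-\ch1 . \]
The terms containing $d$ cancel in $DU_1$, and what remains is symmetric in the
three sides. This proves (b), and completes the proofs of Lemma \ref{lem:local} and
Theorem \ref{thm:inv}. \qed

\appendix
\section{On the obstruction in higher genus}\label{sec:app}

Proposition A.3 of \cite{SS} asserts that no invariant count of a certain local form
exists when $g,n_2\ge2$. Our weights allow more kinds of vertices than that form
does. However, the wall used in its proof is among those covered by Theorem
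\ref{thm:inv}, so we explain why it gives no obstruction. Nothing above depends on
this appendix.

In the notation of \cite{SS}, the condition obtained at that wall is
\[ L\,[(w_1+w_2)\nu_2]^-=X\,[w_2\nu_2]^-[w_1\nu_2]^++Y\,[w_1\nu_2]^-[w_2\nu_2]^+, \]
where $L$ contains the unknown weight and $L,X,Y$ do not depend on $\nu_2$. The
contradiction is drawn from the dependence on $\nu_2$ of the right-hand side divided
by $[(w_1+w_2)\nu_2]^-$. Put
$(\alpha,\beta,\gamma,\delta)=\nu_1(w_1w_1',\,w_1w_2',\,w_2w_1',\,w_2w_2')$. The terms
of $X$ and $Y$ containing $\varphi^{(0)}$ are equal, and
\begin{align*}
X-Y={}&[\alpha]^-[\delta]^-[\beta-\gamma]^-+[\beta]^-[\gamma]^-[\alpha-\delta]^-\\
&+[\gamma]^-[\delta]^-[\alpha+\beta]^--[\alpha]^-[\beta]^-[\gamma+\delta]^- .
\end{align*}
Write $r_a=[a]^+/[a]^-$. The rule $[0]^+[a\pm b]^-=[a]^-[b]^+\pm[a]^+[b]^-$ shows that
$X-Y$ is a multiple of
\[ (r_\gamma-r_\beta)+(r_\delta-r_\alpha)+(r_\alpha+r_\beta)-(r_\gamma+r_\delta)=0 . \]
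The equality $X=Y$ is also the identity of \cite[Section 5.7]{SS}. By the same rule,
the right-hand side of the condition is $X[0]^+[(w_1+w_2)\nu_2]^-$. The quotient is
therefore independent of $\nu_2$.

\begin{thebibliography}{SS26}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of
algebraic curves, II}, Springer, 2011.

\bibitem[BG]{BG} F. Block and L. G\"ottsche, Refined curve counting with tropical
geometry, \emph{Compos. Math.} 152 (2016).

\bibitem[Bl]{Bl} T. Blomme, A tropical computation of refined toric invariants,
\emph{Geom. Topol.} 29 (2025), 3129--3185.

\bibitem[BM]{BM} E. Brugall\'e and G. Mikhalkin, Floor decompositions of tropical
curves: the planar case, \emph{Proc. G\"okova Geometry-Topology Conference 2008}.

\bibitem[CK]{CK} A. Cela and S. Koyama, Genus one correspondence between tropical
and algebraic curves, arXiv:2607.06426.

\bibitem[FiS]{FiS} S. A. Filippini and J. Stoppa, Block--G\"ottsche invariants from
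wall-crossing, \emph{Compos. Math.} 151 (2015).

\bibitem[FuS]{FuS} W. Fulton and B. Sturmfels, Intersection theory on toric
varieties, \emph{Topology} 36 (1997).

\bibitem[GM]{GM} A. Gathmann and H. Markwig, The numbers of tropical plane curves
through points in general position, \emph{J. Reine Angew. Math.} 602 (2007).

\bibitem[GS]{GS} L. G\"ottsche and F. Schroeter, Refined broccoli invariants,
\emph{J. Algebraic Geom.} 28 (2019).

\bibitem[GKP]{GKP} T. Graber, J. Kock and R. Pandharipande, Descendant invariants
and characteristic numbers, \emph{Amer. J. Math.} 124 (2002).

\bibitem[IM]{IM} I. Itenberg and G. Mikhalkin, On Block--G\"ottsche multiplicities
for planar tropical curves, \emph{Int. Math. Res. Not.} (2013).

\bibitem[La]{La} L. Lang, Harmonic tropical morphisms and approximation,
arXiv:1501.07121.

\bibitem[MR]{MR} H. Markwig and J. Rau, Tropical descendant Gromov--Witten
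invariants, \emph{Manuscripta Math.} 129 (2009).

\bibitem[Me]{Me} G. M\'evel, Combinatorial G\"ottsche--Schroeter invariants in any
genus, \emph{Algebr. Comb.} 8 (2025), 1353--1386.

\bibitem[Mi]{Mi} G. Mikhalkin, Enumerative tropical algebraic geometry in $\R^2$,
\emph{J. Amer. Math. Soc.} 18 (2005).

\bibitem[Mi2]{Mi2} G. Mikhalkin, Quantum indices and refined enumeration of real
plane curves, \emph{Acta Math.} 219 (2017).

\bibitem[ScS]{ScS} F. Schroeter and E. Shustin, Refined elliptic tropical invariants
of toric surfaces, \emph{Israel J. Math.} 225 (2018).

\bibitem[SS]{SS} E. Shustin and U. Sinichkin, Refined tropical invariants and
characteristic numbers, arXiv:2408.08420 (numbering of the revised version).

\bibitem[SS26]{SS26} E. Shustin and U. Sinichkin, Refined enumerative invariants and
mixed Welschinger invariants, arXiv:2603.11209.

\bibitem[Sp]{Sp} D. Speyer, Parameterizing tropical curves I: curves of genus zero
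and one, \emph{Algebra Number Theory} 8 (2014).

\bibitem[Ty]{Ty} I. Tyomkin, Tropical geometry and correspondence theorems via toric
stacks, \emph{Math. Ann.} 353 (2012).

\bibitem[Ty2]{Ty2} I. Tyomkin, Enumeration of rational curves with cross-ratio
constraints, \emph{Adv. Math.} 305 (2017).

\end{thebibliography}

\end{document}
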